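# Graphical stability of hybrid solutions without dwell time, and a converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare two stability notions for a solution of a hybrid system whose neighbours jump at slightly different times: closeness of the graphs, and closeness at equal times in a distance-like function that disregards jumps. The second is known to imply the first if the jump map is single-valued and proper, jumps are separated by flow, and the flow is transversal before and after each jump. We prove this implication under weaker conditions, which admit grazing, consecutive jumps, set-valued jump maps and time-varying flows. None of these conditions can be omitted. We also settle the open question of equivalence: the two notions are not equivalent in the known setting, and we determine exactly how they differ there.

## 1 Introduction

Tracking and estimation problems for hybrid systems [1] require a stability notion for solutions that move and jump. When jumps are triggered by the state, neighbouring solutions rarely jump simultaneously, and their Euclidean distance peaks between the two jump times. This difficulty has been handled by discarding part of the error near jumps [2], by mirroring the reference [3], by gluing the jump set to its image [4], and by distance-like functions $\rho_{\mathcal A}$ that vanish on pairs of states connected by jumps [5,6]. Lyapunov conditions are available for the last approach. A more direct requirement is that the graphs of the solutions stay close, as in work on incremental stability [7,8].

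The closest earlier result is due to Biemond, Postoyan, Heemels and van de Wouw [9, Theorem 2]. They showed that (asymptotic) stability with respect to $\rho_{\mathcal A}$ implies (asymptotic) graphical stability under conditions (B1)–(B4), recalled in Section 3. They asked whether the two notions are equivalent. Their theorem concerns time-invariant systems, and it covers impact models only after impacts of small velocity have been removed from the jump set.

We show that most of these hypotheses are unnecessary. If the jump map is single-valued and nontrivial jumps are compulsory, then no separation between jumps, properness or transversality after jumps is needed. If jumps are separated, the jump map may be set-valued and either transversality condition suffices alone. Both statements are cases of one theorem, which also covers time-varying flows and the multi-jump distance functions of [6].

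We then prove a converse. In the setting of [9], the two notions coincide for bounded solutions that start outside the jump set and its image. They can differ if either restriction is dropped, and we give a necessary and sufficient condition that covers all cases.

## 2 Hybrid systems and notions of stability

Let $\|\cdot\|$ be the Euclidean norm and $\mathcal B_s$ the closed ball of radius $s$ about the origin. We consider
$$
\dot x\in F(x),\quad x\in C;\qquad x^+\in G(x),\quad x\in D, \tag{1}
$$
with solutions and the tangent cone $T_C(x)$ as in [1]. The hybrid basic conditions are assumed throughout:

(A1) $C,D\subset\mathbb R^n$ are closed;

(A2) on $C$, the map $F$ is outer semicontinuous and locally bounded, with nonempty convex values;

(A3) on $D$, the map $G$ is outer semicontinuous and locally bounded, with nonempty values.

We put $G(x)=\emptyset$ for $x\notin D$, $G^0(x)=\{x\}$ and $G^{m+1}(x)=G(G^m(x))$. The closure of $D\cup G(D)$ is denoted by $E$. A *flow arc* is an absolutely continuous function $x$ from a compact interval of positive length into $C$, with $\dot x\in F(x)$ almost everywhere.

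A solution $\phi$ is *$t$-complete* if $t$ is unbounded on $\operatorname{dom}\phi$. In that case, the sets $\phi[t]=\{\phi(t,j):(t,j)\in\operatorname{dom}\phi\}$ are finite and nonempty, and $\operatorname{gph}\phi=\{(t,x):t\ge0,\ x\in\phi[t]\}$ is closed. Distances in $\mathbb R\times\mathbb R^n$ refer to the norm $\max(|t|,\|x\|)$.

Let $\Delta$ be the diagonal of $\mathbb R^n\times\mathbb R^n$. Following [9] and [6], respectively, set
$$
\begin{aligned}
\mathcal A_J&=\Delta\cup\{(x,y): y\in G(x)\text{ or }x\in G(y)\},\\
\mathcal A_k&=\{(x,y): G^a(x)\cap G^b(y)\ne\emptyset\text{ for some }0\le a,b\le k\}.
\end{aligned}
$$
These sets are closed by (A1) and (A3). We fix any closed symmetric set $\mathcal A$ with $\Delta\subset\mathcal A\subset\mathcal A_k$ for some $k\ge1$, and let $\rho_{\mathcal A}(x,y)$ be the Euclidean distance from $(x,y)$ to $\mathcal A$. In [9], the diagonal is restricted to $C\cup D\cup G(D)$. On that set, this changes $\rho_{\mathcal A}$ by a factor of at most $\sqrt2$, so stability is unaffected.

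The function $\rho_{\mathcal A}$ is symmetric and $1$-Lipschitz, and $\rho_{\mathcal A}(x,y)\le\|x-y\|$. Since $\mathcal A\setminus\Delta\subset E\times E$,
$$
\rho_{\mathcal A}(x,y)\le s\quad\Longrightarrow\quad\|x-y\|\le2s\ \text{ or }\ x,y\in E+\mathcal B_s. \tag{2}
$$

For $t$-complete solutions $\psi$ and $\phi$, define
$$
\begin{aligned}
g_{\psi,\phi}(t)&=\max\Big\{\max_{x\in\psi[t]}\operatorname{dist}((t,x),\operatorname{gph}\phi),\ \max_{y\in\phi[t]}\operatorname{dist}((t,y),\operatorname{gph}\psi)\Big\},\\
r_{\psi,\phi}(t)&=\max\Big\{\max_{x\in\psi[t]}\min_{y\in\phi[t]}\rho_{\mathcal A}(x,y),\ \max_{y\in\phi[t]}\min_{x\in\psi[t]}\rho_{\mathcal A}(x,y)\Big\}.
\end{aligned}
$$
From now on, $\phi^\star$ is a $t$-complete solution, $x_0=\phi^\star(0,0)$, $g=g_{\phi^\star,\phi}$ and $r=r_{\phi^\star,\phi}$. Let $\mathcal S$ be a set of solutions to (1).

**Definition 1.** The solution $\phi^\star$ is *graphically stable* in $\mathcal S$ if, for every $\varepsilon>0$, there is $\delta>0$ such that each $\phi\in\mathcal S$ with $\|\phi(0,0)-x_0\|<\delta$ is $t$-complete and satisfies $\sup_t g(t)\le\varepsilon$. The stability is *asymptotic* if $\delta$ can be chosen so that also $g(t)\to0$ as $t\to\infty$. □

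**Definition 2.** The solution $\phi^\star$ is *$\rho_{\mathcal A}$-stable* in $\mathcal S$ if, for every $\varepsilon>0$, there is $\delta>0$ such that each $\phi\in\mathcal S$ with $\rho_{\mathcal A}(x_0,\phi(0,0))<\delta$ is $t$-complete and satisfies $\sup_t r(t)\le\varepsilon$. The stability is *asymptotic* if $\delta$ can be chosen so that also $r(t)\to0$ as $t\to\infty$. □

When $\mathcal S$ is not mentioned, it consists of all maximal solutions. With $\mathcal A=\mathcal A_J$, we then recover [9, Definitions 1 and 2]. A time-varying flow $\dot x\in\tilde F(t,x)$ with $\tilde F(t,x)\subset F(x)$ is covered by letting $\mathcal S$ consist of the maximal solutions of the time-varying system.

Finally, let
$$
\omega(\delta)=\sup\{\rho_{\mathcal A}(x,y):(t,x),(t',y)\in\operatorname{gph}\phi^\star,\ |t-t'|\le\delta\}.
$$
We call $\phi^\star$ *uniformly $\rho_{\mathcal A}$-continuous* if $\omega(\delta)\to0$ as $\delta\to0$.

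## 3 Comparison of the two notions

The result of [9] takes $\mathcal A=\mathcal A_J$ and assumes all of the following:

(B1) $G(D)\cap D=\emptyset$, $G(D)\subset C$, and $G$ is single-valued and proper;

(B2) $F(x)\cap T_C(x)=\emptyset$ on $C\cap D$;

(B3) $-F(x)\cap T_C(x)=\emptyset$ on $C\cap G(D)$;

(B4) $D$ or $\phi^\star$ is bounded.

Our conditions use two further terms. A point $x\in D$ is *rigid* if $G(x)$ is a singleton and, in addition, either $G(x)=\{x\}$ or no flow arc starts at $x$. A solution is *$(c,R)$-confined* if all its values in $E+\mathcal B_c$ belong to $\mathcal B_R$.

**Theorem 1.** *Assume that:*

(H1) *any two flow arcs $x,y$ on a common interval with $(x(t),y(t))\in\mathcal A$ for all $t$ coincide;*

(H2) *every $x\in D$ with $G(x)\cap D\neq\emptyset$ is rigid;*

(H3) *$\phi^\star$ is $(c,R)$-confined for some $c,R>0$.*

*Then there is $s_0>0$ and, for each $\varepsilon>0$, there is $s\in(0,s_0]$, such that $g(t)<\varepsilon$ whenever a $t$-complete solution $\phi$ and a time $t\ge0$ satisfy:*

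(i) *$\|\phi(0,0)-x_0\|\le s_0$ and $r(\tau)\le s_0$ for all $\tau\ge0$;*

(ii) *$r(\tau)\le s$ for all $\tau\ge0$ with $|\tau-t|\le1$;*

(iii) *$t\ge1$ or $\|\phi(0,0)-x_0\|\le s$.* □

Condition (H1) says that two different motions cannot flow side by side while $\rho_{\mathcal A}$ vanishes. Condition (H2) restricts only those points from which two consecutive jumps are possible. No bound on the number of jumps per unit time is imposed. Condition (H3) follows from (B4). The next statement gives tests for the other hypotheses used in this section.

**Proposition 1.**

(a) *If $G$ is single-valued and $F(x)\cap T_C(x)=\emptyset$ at each $x\in C\cap D$ that is not fixed by $G$, then (H1) and (H2) hold for every choice of $\mathcal A$.*

(b) *If $G(D)\cap D=\emptyset$ and at least one of (B2), (B3) holds, then (H1) and (H2) hold for $\mathcal A=\mathcal A_J$.*

(c) *A bounded $\phi^\star$ is uniformly $\rho_{\mathcal A}$-continuous if $G(D)\cap D=\emptyset$ and $\mathcal A=\mathcal A_J$, or if $G^k(D)\cap D=\emptyset$ and $\mathcal A=\mathcal A_k$.* □

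Our main result is the following. By either of Proposition 1(a) and 1(b), its first part contains [9, Theorem 2].

**Theorem 2.** *Let $\mathcal S$ be any set of solutions to (1).*

(a) *Under (H1)–(H3), (asymptotic) $\rho_{\mathcal A}$-stability of $\phi^\star$ in $\mathcal S$ implies its (asymptotic) graphical stability in $\mathcal S$.*

(b) *If $\phi^\star$ is uniformly $\rho_{\mathcal A}$-continuous and $x_0\notin E$, the converse implication holds.* □

It remains to treat $x_0\in E$, where Definition 2 admits initial states that Definition 1 does not. Suppose that $G(D)\cap D=\emptyset$, that $G$ is single-valued and that (B2) holds. Let $Z=\{z:(x_0,z)\in\mathcal A_J\}$. For $z\in Z$, define a solution $\phi^z$ starting at $z$ as follows:

- if $z=x_0$, then $\phi^z=\phi^\star$;
- if $x_0\in D$ and $z=G(x_0)$, delete the initial jump of $\phi^\star$;
- if $z\in D$ and $G(z)=x_0$, insert the jump from $z$ to $x_0$ in front of $\phi^\star$.

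**Theorem 3.** *Let $\mathcal A=\mathcal A_J$ and $G(D)\cap D=\emptyset$, let $G$ be single-valued and proper, and assume (B2) and (H3). Then $\phi^\star$ is (asymptotically) $\rho_{\mathcal A}$-stable if and only if*

(i) *$\phi^\star$ is uniformly $\rho_{\mathcal A}$-continuous, and*

(ii) *$\phi^z$ is (asymptotically) graphically stable for every $z\in Z$.*

*In particular, Definitions 1 and 2 are equivalent if $\phi^\star$ is bounded and $x_0\notin D\cup G(D)$.* □

The hypotheses of Theorem 3 follow from (B1)–(B4). Together with Example 2 below, it therefore answers the question posed in [9].

**Remark.** The freedom to choose $\mathcal S$ matters for tracking. In the time-invariant setting of Theorem 3, an asymptotically $\rho_{\mathcal A}$-stable solution jumps only finitely often. The appendix proves this with the time-shift argument familiar from periodic orbits.

## 4 Examples

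In this section $\mathcal A=\mathcal A_J$.

**Example 1 (impacts of arbitrarily small velocity).** Let
$$
C=\{x\in\mathbb R^2:x_1\ge0\},\qquad D=\{x:x_1=0,\ x_2\le0\},\qquad G(x)=-\kappa x,
$$
with restitution coefficient $\kappa\in[0,1]$. Let $F(x)=\{x_2\}\times[-m(x),m(x)]$, where the continuous function $m\ge0$ bounds the applied force. Each of (B1)–(B3) fails at the origin, and $G$ is not proper for $\kappa=0$. Proposition 1(a) nevertheless applies.

Every bounded $\phi^\star$ is uniformly $\rho_{\mathcal A}$-continuous. To see this, let $M$ bound $\|\dot\phi^\star\|$, and let $\phi^\star$ pass from $x$ to $y$ in time at most $\delta$. If there is no jump, $\|x-y\|\le M\delta$. Otherwise, the first jump starts at a point $w$ with $\|x-w\|\le M\delta$. If it is the only jump, $\|y-G(w)\|\le M\delta$. If another follows, the velocity has become nonpositive again, so $\|G(w)\|\le M\delta$. Since jumps do not increase the norm, we then have $\|y\|\le2M\delta$. In all cases $\rho_{\mathcal A}(x,y)\le4M\delta$.

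By Theorem 2, Definitions 1 and 2 are thus equivalent, in any $\mathcal S$, for every bounded $\phi^\star$ that starts with $x_1>0$.

For a concrete case, we take $\kappa=1$ and use the mirroring idea, cf. [3]. Put $q^\star(t)=\cos t+\cos\sqrt2t$ and $u=\ddot q^\star+2\dot q^\star+q^\star$. A solution of $\ddot q+2\dot q+q=u$ with $q(0)>0$ is analytic, so its zeros are isolated. Hence $x=\sigma\,(q,\dot q)$, with $\sigma=\pm1$ the sign of $q$ and a jump at each change of sign, is a $t$-complete solution to (1) for $m(x)=|x_1|+2|x_2|+\sup|u|$. It describes an impact oscillator whose feedforward changes sign at each impact. Let $\mathcal S$ consist of these solutions, and let $\phi^\star$ correspond to $q^\star$.

The error $\eta=(q-q^\star,\dot q-\dot q^\star)$ obeys an exponentially stable linear equation, and $\eta(0)=\phi(0,0)-x_0$. Take $x\in\phi[t]$ and $x^\star\in\phi^\star[t]$. If their signs $\sigma$ agree, then $\|x-x^\star\|=\|\eta(t)\|$. Otherwise, $z=(0,x_2^\star)$ satisfies $(z,-z)\in\mathcal A$, and
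$$
\rho_{\mathcal A}(x^\star,x)^2\le (x_1^\star)^2+x_1^2+(x_2+x_2^\star)^2\le\|x+x^\star\|^2=\|\eta(t)\|^2 .
$$
As $x_0=(2,0)\notin E$, the solution $\phi^\star$ is asymptotically $\rho_{\mathcal A}$-stable in $\mathcal S$, and therefore asymptotically graphically stable in $\mathcal S$.

Its impact times are the positive odd multiples of $\pi(\sqrt2-1)$ and of $\pi(\sqrt2+1)$. These two numbers have irrational ratio, so $\phi^\star$ has arbitrarily short flights and arbitrarily slow impacts. No model with a velocity cut-off contains this solution.

**Example 2 (the notions differ under (B1)–(B4)).** Let
$$
C=([-2,-1]\times\{0\})\cup([0,\infty)\times\mathbb R),\qquad F(x)=(1-x_1,x_2),
$$
with $D=\{(-1,0)\}$ and $G(-1,0)=(0,0)$. Conditions (B1)–(B4) hold, and maximal solutions are unique and $t$-complete. The solution $\phi^\star$ from $(-1,0)$ jumps at once and then equals $(1-e^{-t},0)$.

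A solution from $(-1-\delta,0)$ reaches $D$ within time $\delta$ and then repeats $\phi^\star$ with that delay. Both converge to $(1,0)$, so $\phi^\star$ is asymptotically graphically stable. However, $\rho_{\mathcal A}(x_0,(0,a))\le|a|$, and the solution $(1-e^{-t},ae^t)$ has $r(t)\to\infty$ for $a\ne0$. Thus this bounded solution is not even $\rho_{\mathcal A}$-stable.

Item (i) of Theorem 3 can fail as well. For $C=\mathbb R$, $D=\emptyset$ and $F(x)=x$, the neighbours of $\phi^\star=e^t$ are its small time shifts. It is graphically stable and not $\rho_{\mathcal A}$-stable.

**Example 3 (none of (H1)–(H3) can be omitted).** In each system below, only the indicated condition fails, and $\phi^\star$ is $\rho_{\mathcal A}$-stable without being graphically stable.

*Condition (H1).* Take $C=\mathbb R$, $F=0$, $D=\{0\}$, $G(0)=1$ and $\phi^\star\equiv0$. For every maximal solution, $r(t)=\rho_{\mathcal A}(0,\phi(0,0))$ for all $t$. Yet a solution from $0$ may jump to $1$.

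*Single-valuedness in (H2).* Take $C=\{3\}$, $F=0$, $D=\{0,1,2\}$, $G(0)=\{1,2\}$ and $G(1)=G(2)=3$. Let $\phi^\star$ jump along $0,1,3$. All maximal solutions from $D$ have $r\equiv0$, whereas the one that jumps along $0,2,3$ has $g(0)=1$.

*Absence of flow in (H2).* Use the state $(\xi,a,b,q)\in\mathbb C\times\mathbb R^3$, with $F=(\mathrm i\xi,-a,0,0)$ and
$$
C=\{|\xi|=1,\ q=0\},\qquad D=\{\xi=1,\ 0\le a\le b\le1,\ q\in\{0,1\}\},
$$
$$
G(1,a,b,0)=(1,a,b,1),\qquad G(1,a,b,1)=(e^{\mathrm ia},a,b,0).
$$
Flow arcs meet $D$ only at isolated times, which gives (H1). Let $\phi^\star=(e^{\mathrm it},e^{-t},0,0)$, so that $x_0\notin E$. Nearby solutions jump only in pairs. Each pair advances the phase by the current value of $a\in(0,b]$, and successive pairs are at least $2\pi-1$ apart. The total advance is therefore at most $2|b|$, so $\sup_t r(t)=O(\|\phi(0,0)-x_0\|)$. For every small $b>0$, however, some solution reaches $q=1$.

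*Condition (H3).* Use the state $(y,h,q)$, with $F=(1,0,0)$ and
$$
C=\{q=0,\ h\le e^{-y}\}\cup\{q=1,\ h\ge e^{-y}\},\qquad D=\{q=0,\ h=e^{-y}\}.
$$
Let $G(y,h,0)=(y,h,1)$. Conditions (B1)–(B3) hold. Let $\phi^\star=(t,0,0)$, so that $x_0\notin E$. The solution from a nearby point $(y_0,h,0)$ has $r(t)\le|y_0|+|h|$ for all $t$, but it jumps to $q=1$ if $h>0$.

In summary, Theorem 2 turns estimates of $\rho_{\mathcal A}$, such as those supplied by the Lyapunov conditions of [5,6], into statements about graphs without any dwell-time assumption. Theorem 3 identifies what such estimates demand beyond graphical stability. The comparison in Theorem 1 rests on compactness and does not provide a rate of convergence.

## Appendix A Proofs of Proposition 1 and Theorems 1–3

The first lemma collects standard consequences of (A1)–(A3), cf. [1, Chapter 5].

**Lemma 1.** *For each compact $K\subset\mathbb R^n$ there is $M\ge1$ such that, with $\theta=1/M$:*

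(a) *a flow arc with $x(t)\in K$ is $M$-Lipschitz on the part of its domain in $[t-\theta,t+\theta]$;*

(b) *a sequence of flow arcs that meet $K$ and are defined on one interval of length at most $\theta$ has a subsequence converging uniformly to a flow arc.*

*Furthermore:*

(c) *if a flow arc starts at $x$, then $F(x)\cap T_C(x)\neq\emptyset$;*

(d) *if solutions pass from $x_i$ to $y_i$ with exactly $m$ jumps, in continuous time tending to zero, and $x_i\to x$, then $(y_i)$ is bounded and its cluster points lie in $G^m(x)$.* □

**Proof.** Let $M\ge1$ bound $F$ on $C\cap(K+\mathcal B_1)$. An arc through $K$ needs time at least $\theta$ to leave $K+\mathcal B_1$, which gives (a).

In (b), the Arzelà–Ascoli theorem gives a Lipschitz limit $x$ with values in $C$. Fix $t$ and $\gamma>0$. By (A2), $F(x_i(\tau))\subset F(x(t))+\mathcal B_\gamma$ for large $i$ and $\tau$ near $t$. This set is closed and convex, so it contains the difference quotients of $x$ at $t$ for small increments. Hence $\dot x(t)\in F(x(t))$ wherever the derivative exists.

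By the same argument, the difference quotients of a flow arc at its initial point $x$ have a cluster point in $F(x)$. It also lies in $T_C(x)$, which proves (c).

Statement (d) follows from (a) for $m=0$, and then by induction from (A1) and (A3). □

We shall use the following consequence of (H2):
$$
z\in G^b(y)\cap D\quad\Longrightarrow\quad G^b(y)=\{z\}\ \text{ and }\ y,G(y),\dots,G^{b-1}(y)\text{ are rigid points}. \tag{3}
$$
Indeed, in a chain of $b$ jumps from $y$ to $z$, every point but the last has a successor in $D$. For $b=0$, the list in (3) is empty.

**Lemma 2.** *Assume (H1) and (H2). Let $\phi_i,\psi_i$ be $t$-complete solutions, let $p_i=\phi_i(t_i,j_i)$, and let $s_i\to0$. Suppose that, for fixed $c,R>0$:*

(i) *every $\psi_i$ is $(c,R)$-confined;*

(ii) *$\mathcal B_R$ contains $p_i$ and all points from which $\phi_i$ jumps before $(t_i,j_i)$;*

(iii) *$r_{\psi_i,\phi_i}(\tau)\le s_i$ for all $\tau\ge0$ with $|\tau-t_i|\le1$;*

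(iv) *$\|\phi_i(0,0)-\psi_i(0,0)\|\le s_i$ whenever $t_i<1$.*

*Then $\operatorname{dist}((t_i,p_i),\operatorname{gph}\psi_i)\to0$.* □

**Proof.** Suppose not. After passing to a subsequence, these distances are bounded away from zero and $p_i\to p$. Let $\Gamma$ be the set of all cluster points of sequences $(\sigma_i-t_i,y_i)$ with $(\sigma_i,y_i)\in\operatorname{gph}\psi_i$. It is closed, and
$$
(0,p)\notin\Gamma. \tag{4}
$$
We keep $\Gamma$ fixed when passing to further subsequences. By (2) and (i), if $(x_i)$ is bounded and $y_i$ is a value of $\psi_i$ with $\rho_{\mathcal A}(x_i,y_i)\le s_i$, then $(y_i)$ is bounded.

**Step 1: if $(\tau,y)\in\Gamma$ and $z\in G^b(y)\cap D$, then $(\tau,z)\in\Gamma$.**

By (3), it suffices to show $(\tau,y')\in\Gamma$ when $y$ is rigid, $G(y)=\{y'\}$ and $y'\ne y$. We use the compactness argument of the first lemma in [9].

Along a subsequence, $\psi_i(\sigma_i,l_i)\to y$ and $\sigma_i-t_i\to\tau$. Let $h_i\in[0,\infty]$ be the time for which $\psi_i$ keeps flowing after $(\sigma_i,l_i)$. If $\limsup h_i>0$, Lemma 1(b) yields a flow arc starting at $y$, contrary to rigidity. So $h_i\to0$. Being $t$-complete, $\psi_i$ jumps at $(\sigma_i+h_i,l_i)$ for large $i$. Lemma 1(d) gives $\psi_i(\sigma_i+h_i,l_i+1)\to y'$, as required.

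**Step 2: limits of flow segments of $\phi_i$ lie in $\Gamma$.**

Let $I\subset[-1,1]$ be a compact interval of positive length, and let $\sigma_i-t_i\to0$. Suppose that, along a subsequence, the arcs $\tau\mapsto\phi_i(\sigma_i+\tau,l_i)$ are defined on $I$ and converge uniformly to a flow arc $x$. We claim that $(\tau,x(\tau))\in\Gamma$ for all $\tau\in I$.

Otherwise, as $\Gamma$ is closed, the interior of $I$ contains a compact interval $J$ of positive length such that
$$
(\tau,x(\tau))\notin\Gamma\qquad\text{for all }\tau\in J. \tag{5}
$$
For large $i$ and $\tau\in J$, the set $\phi_i[t_i+\tau]$ is a single point, which tends to $x(\tau)$ uniformly on $J$. By (iii), along any further subsequence,
$$
J\ni\tau_i\to\tau,\quad \psi_i[t_i+\tau_i]\ni y_i\to y\quad\Longrightarrow\quad(x(\tau),y)\in\mathcal A,\quad(\tau,y)\in\Gamma. \tag{6}
$$

Every limit $y$ in (6) satisfies $G^{k+1}(y)=\emptyset$. To prove this, choose $z\in G^a(x(\tau))\cap G^b(y)$ with $a,b\le k$, and suppose that $G^{k+1}(y)\ne\emptyset$. Then $G^b(y)$ meets $D$. By (3), it is a singleton, so $z\in D$, and Step 1 gives $(\tau,z)\in\Gamma$. If $a\ge1$, then $x(\tau)$ is rigid by (3). Since a flow arc starts at $x(\tau)$, this point is then fixed by $G$. Thus $z=x(\tau)$ for every value of $a$, contradicting (5).

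It follows that the number of jumps of $\psi_i$ during $t_i+J$ is bounded in $i$. If it were not, then along a subsequence some $k+1$ successive jumps in this interval would take a total time tending to zero. The first of them starts in $\mathcal B_R$ by (i). A cluster point $y$ of these starting points is a limit as in (6), and Lemma 1(d) would give $G^{k+1}(y)\ne\emptyset$.

Pass to a subsequence along which the number of these jumps is constant and their times, measured from $t_i$, converge. Then $J$ has a compact subinterval $J'$ of positive length such that $\psi_i$ does not jump during $t_i+J'$ for large $i$. The values of $\psi_i$ there are uniformly bounded, by the observation after (4).

After shrinking $J'$, Lemma 1(b) gives a subsequence of $\psi_i(t_i+\cdot)$ that converges on $J'$ to a flow arc $y$. By (6) and (H1), $x=y$ on $J'$. The second conclusion of (6) now contradicts (5), and the claim is proved.

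**Step 3: $p\in D$.**

Suppose that $p\notin D$. By Lemma 1(a) and $t$-completeness, there is $h>0$ such that $\phi_i$ flows for at least time $h$ after $(t_i,j_i)$, for all large $i$. Lemma 1(b) and Step 2, with $I$ a short interval starting at $0$, contradict (4).

**Step 4: tracing the jumps of $\phi_i$ backwards.**

Passing to subsequences, we construct points $w_0=p,w_1,\dots,w_k\in D$ and times $\sigma_i^m$ with
$$
w_{m-1}\in G(w_m)\ \ (m\ge1),\qquad \sigma_i^m-t_i\to0,\qquad\phi_i(\sigma_i^m,j_i-m)\to w_m.
$$
Start with $\sigma_i^0=t_i$, and suppose that the construction has reached $m$. Since $p\in G^m(w_m)\cap D$, Step 1 and (4) give
$$
(0,w_m)\notin\Gamma. \tag{7}
$$
For $m<k$, let $\sigma_i^{m+1}$ be the least $t$ with $(t,j_i-m)\in\operatorname{dom}\phi_i$. Then $\sigma_i^m-\sigma_i^{m+1}\to0$. Otherwise, Lemma 1(b) and Step 2, with $I$ a short interval ending at $0$, would contradict (7). By Lemma 1(a), $\phi_i(\sigma_i^{m+1},j_i-m)\to w_m$.

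Suppose that $j_i=m$ for infinitely many $i$. Along these indices, $\sigma_i^{m+1}=0$ and $t_i\to0$. Then (iv) gives $\psi_i(0,0)\to w_m$, again contradicting (7).

So $j_i>m$ for large $i$, and $\phi_i$ jumps from the point $\phi_i(\sigma_i^{m+1},j_i-m-1)$. By (ii), a subsequence of these points converges to some $w_{m+1}\in D$. By (A3), $w_m\in G(w_{m+1})$. This completes the construction.

Finally, (iii) provides points of $\psi_i[\sigma_i^k]$ at $\rho_{\mathcal A}$-distance at most $s_i$ from $\phi_i(\sigma_i^k,j_i-k)$. They are bounded, and a cluster point $y$ satisfies $(0,y)\in\Gamma$ and $(w_k,y)\in\mathcal A$. Thus $G^a(w_k)\cap G^b(y)\ne\emptyset$ for some $a,b\le k$. By (3), $G^a(w_k)=\{w_{k-a}\}$, so $w_{k-a}\in G^b(y)\cap D$. Step 1 gives $(0,w_{k-a})\in\Gamma$, contradicting (7). □

**Proof of Theorem 1.** We first show that there is $s_0>0$ for which condition (i) of the theorem implies
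$$
\operatorname{dist}((t,\phi(t,j)),\operatorname{gph}\phi^\star)<c/2\qquad\text{for all }(t,j)\in\operatorname{dom}\phi. \tag{8}
$$
If not, there are solutions $\phi_i$ that violate (8) and satisfy (i) with constants $s_i\to0$, where $s_i<c/4$. Let $(t_i,j_i)$ be the first hybrid time at which (8) fails, and put $p_i=\phi_i(t_i,j_i)$. This time is not $(0,0)$.

Each point from which $\phi_i$ jumps earlier lies in $D$ and within $c/2$ of a value of $\phi^\star$. By (H3), it lies in $\mathcal B_{R+c}$. If $p_i$ is reached by a jump, it therefore belongs to the bounded set $G(D\cap\mathcal B_{R+c})$.

If $p_i$ is reached by flow, the distance in (8) equals $c/2>2s_i$. Then $p_i\in E+\mathcal B_{s_i}$ by (2), and $p_i$ is within $c/2$ of a value of $\phi^\star$. So $p_i\in\mathcal B_{R+c}$ by (H3).

Lemma 2 now applies with $\psi_i=\phi^\star$ and a larger $R$, and contradicts the choice of $(t_i,j_i)$. This proves (8). By (8) and (H3), $\phi^\star$ and all $t$-complete $\phi$ satisfying (i) are $(c/2,R+c)$-confined.

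Next, suppose that no suitable $s$ exists for some $\varepsilon>0$. Then there are $\phi_i$ and $t_i$ that satisfy (i), satisfy (ii) and (iii) with $s_i\to0$, and have $g_{\phi^\star,\phi_i}(t_i)\ge\varepsilon$. Hence one of the solutions $\phi^\star,\phi_i$ has a value $p_i$ at time $t_i$ such that $(t_i,p_i)$ is at distance at least $\varepsilon$ from the graph of the other.

For large $i$, (2) gives $p_i\in E+\mathcal B_{c/2}$. By confinement, $\mathcal B_{R+c}$ contains $p_i$ and all points from which either solution jumps. Lemma 2, with the two solutions in the appropriate order, gives a contradiction. □

**Proof of Proposition 1.** (a) By Lemma 1(c), every point of $D$ is rigid, so (H2) holds. If a flow arc starts at $x$, then $x\notin D$ or $G(x)=\{x\}$. In both cases $G^a(x)\subset\{x\}$ for all $a$. Two arcs as in (H1) therefore agree before their final time, and by continuity at that time too.

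(b) Condition (H2) is vacuous. Suppose that arcs $x,y$ violate (H1). An open interval on which $x\neq y$ is covered by the closed sets $\{t:y(t)\in G(x(t))\}$ and $\{t:x(t)\in G(y(t))\}$. One of them, say the first, contains an interval of positive length. At almost every time in that interval,
$$
x\in D,\quad \dot x\in F(x)\cap T_C(x),\qquad y\in G(D),\quad-\dot y\in-F(y)\cap T_C(y).
$$
So (B2) and (B3) both fail.

(c) Take $k=1$ in the first case. In both cases $G^{k+1}(x)=\emptyset$ for all $x$, and $(x,y)\in\mathcal A$ whenever $y\in G^m(x)$ for some $m$.

If the claim fails, $\phi^\star$ passes from $x_i$ to $y_i$ in time tending to zero, with $\rho_{\mathcal A}(x_i,y_i)$ bounded away from zero. We may assume that $x_i\to x$ and $y_i\to y$. By Lemma 1(d), these passages contain at most $k$ jumps for large $i$. Along a subsequence they contain exactly $m$ jumps, so $y\in G^m(x)$. Hence $\rho_{\mathcal A}(x,y)=0$, a contradiction. □

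**Proof of Theorem 2.** (a) Given $\varepsilon$, take $s$ from Theorem 1. Since $\rho_{\mathcal A}(x,y)\le\|x-y\|$, there is $\delta\in(0,s]$ such that every $\phi\in\mathcal S$ with $\|\phi(0,0)-x_0\|<\delta$ is $t$-complete and has $\sup_t r(t)\le s$. Theorem 1 gives $g(t)<\varepsilon$ for all $t$.

In the asymptotic case, we may also assume that $r(t)\to0$. For any $\varepsilon'>0$, conditions (i)–(iii) of Theorem 1 then hold, with the corresponding $s$, for all large $t$. Hence $g(t)\to0$.

(b) Let $\phi$ be $t$-complete, $x\in\phi^\star[t]$ and $y\in\phi[t]$. There is $(t',x')\in\operatorname{gph}\phi^\star$ with $|t-t'|\le g(t)$ and $\|x'-y\|\le g(t)$. Since $\rho_{\mathcal A}(x,y)\le\|x'-y\|+\rho_{\mathcal A}(x,x')$, we obtain
$$
r(t)\le g(t)+\omega(g(t)). \tag{9}
$$
Moreover, if $\rho_{\mathcal A}(x_0,\phi(0,0))<\operatorname{dist}(x_0,E)$, then (2) gives $\|\phi(0,0)-x_0\|\le2\rho_{\mathcal A}(x_0,\phi(0,0))$. These two estimates turn each statement of Definition 1 into the corresponding statement of Definition 2. □

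**Proof of Theorem 3.** By (B2) and Lemma 1(c), a $t$-complete solution jumps whenever it is in $D$. Since $G(D)\cap D=\emptyset$, it flows for a positive time after each jump.

**Step 1: $\rho_{\mathcal A}$-stability implies (i).**

Let $l=1$ if $x_0\in D$, and $l=0$ otherwise. For small $\tau\ge0$, the tail $(t,j)\mapsto\phi^\star(t+\tau,j+l)$ is a maximal solution, and
$$
\rho_{\mathcal A}(x_0,\phi^\star(\tau,l))\to0\qquad\text{as }\tau\to0. \tag{10}
$$
Given $\varepsilon$, stability applied to these tails gives $\tau_0>0$ with the following property. If $(t,x),(t',y)\in\operatorname{gph}\phi^\star$, $|t-t'|<\tau_0$, and neither $t$ nor $t'$ is a jump time, then $\rho_{\mathcal A}(x,y)\le\varepsilon$.

Every point of $\operatorname{gph}\phi^\star$, except possibly $(0,x_0)$, is a limit of graph points at times without a jump. The bound extends to all such points by continuity. Pairs involving $(0,x_0)$ are covered by (10). So (i) holds.

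**Step 2: reduction to Euclidean neighbourhoods.**

For $z\in Z$, let $P(z)$ be the statement of Definition 2, in its plain or asymptotic form, with the initial condition replaced by $\|\phi(0,0)-z\|<\delta$. Since $\rho_{\mathcal A}(x_0,y)\le\|y-z\|$, Definition 2 implies $P(z)$ for each $z\in Z$.

For the converse, it suffices to show that every open set $U\supset Z$ contains $\{y:\rho_{\mathcal A}(x_0,y)<\delta\}$ for some $\delta>0$. We can then take for $U$ the union of the balls given by the statements $P(z)$.

If no such $\delta$ exists, there are $y_i\notin U$ and $(u_i,v_i)\in\mathcal A_J$ with $u_i\to x_0$ and $\|v_i-y_i\|\to0$. The sequence $(v_i)$ is bounded, because $G$ is locally bounded and proper. Any of its cluster points lies in $Z\setminus U$, which is impossible.

**Step 3: $P(z)$ is unchanged if $r_{\phi^\star,\phi}$ is replaced by $r_{\phi^z,\phi}$.**

These functions agree for $t>0$. At $t=0$, the set $\phi^\star[0]\cup\phi^z[0]$ is a singleton or has the form $\{w,G(w)\}$, so any two of its points form a pair in $\mathcal A_J$. Also,
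$$
\phi^z[0]=\{z\}\cup G(z),\qquad \phi[0]=\{\phi(0,0)\}\cup G(\phi(0,0)).
$$
By (A1) and (A3), the distance from each point of $\phi[0]$ to $\phi^z[0]$ tends to zero as $\phi(0,0)\to z$. Hence both $r_{\phi^\star,\phi}(0)$ and $r_{\phi^z,\phi}(0)$ tend to zero, which proves the claim.

**Step 4: conclusion.**

Suppose that $\phi^\star$ is (asymptotically) $\rho_{\mathcal A}$-stable. Then (i) holds by Step 1, and each $P(z)$ holds by Step 2. Every $\phi^z$ satisfies (H3), and the proof of Theorem 2(a) uses only Euclidean neighbourhoods of the initial state. By Step 3, that proof applies to $\phi^z$ and gives (ii).

Conversely, assume (i) and (ii). The graph of $\phi^z$ is contained in that of $\phi^\star$ unless $z\in D$ and $G(z)=x_0$. In that case it has the single additional point $(0,z)$, where $(z,x_0)\in\mathcal A_J$, and $\phi^\star$ starts by flowing. So each $\phi^z$ is uniformly $\rho_{\mathcal A}$-continuous. Inequality (9) for $\phi^z$ and Step 3 give $P(z)$. Step 2 then gives (asymptotic) $\rho_{\mathcal A}$-stability.

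The last assertion follows from Proposition 1(c), since $Z=\{x_0\}$ when $x_0\notin D\cup G(D)$. □

**Proof of the Remark.** One of the solutions $\phi^z$ starts by flowing; call it $\psi$. By Theorem 3, it is asymptotically graphically stable. Suppose that it has infinitely many jump times $t_1<t_2<\cdots$.

By (H3), its jumps start in a compact set $K\subset D$. The compact set $G(K)$ has distance $d>0$ from $D$. Lemma 1(a) gives $h>0$ such that, for $j\ge2$, $\psi$ flows within $d/3$ of $D$ during $(t_j-h,t_j)$ and within $d/3$ of $G(K)$ during $(t_j,t_j+h)$.

For small $\tau\in(0,h)$, the tail $\phi(t,j)=\psi(t+\tau,j)$ therefore satisfies
$$
g_{\psi,\phi}(t_j-\tau/2)\ge\min(\tau/2,d/3)\qquad\text{for all }j\ge2.
$$
Since $t_j\to\infty$, and $\phi(0,0)\to\psi(0,0)$ as $\tau\to0$, this contradicts asymptotic graphical stability. □
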